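\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bi}{\mathbf{i}}
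\newcommand{\bj}{\mathbf{j}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Counting integral forms of quaternionic representations\\ over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the number of integral forms of every absolutely irreducible two dimensional representation of a finite group, over every number field where it can be realized. The formula depends on the character and on the arithmetic of the field, and requires no explicit matrices. For the quaternion group $Q_8$, Arenas-Carmona and Bravo had computed this number over imaginary quadratic fields, up to a factor $3$ in one case. As a consequence, we answer Serre's existence question for $Q_8$ over all number fields: $Q_8$ embeds in $\GL_2(\OO_k)$ if and only if $k(\sqrt{-1})/k$ is trivial or lies in a cyclic quartic extension unramified outside $2$. In arbitrary dimension, we prove a reciprocity law that reduces the count, over all splitting fields at once, to local sums and a single ideal class of the character field.
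\end{abstract}

\section{Introduction}

Every representation of a finite group over a number field preserves a lattice. To write it with integral matrices one needs an invariant lattice that is free, so the integral theory mixes group theory with the arithmetic of ideal classes.

Throughout, $k$ and $F$ are number fields, while $K$, $L$ and $E$ are local fields of characteristic zero. Let $\rho:G\to\GL_n(k)$ be an absolutely irreducible representation of a finite group. An integral form of $\rho$ is a $\GL_n(\OO_k)$-conjugacy class of homomorphisms $G\to\GL_n(\OO_k)$ that become isomorphic to $\rho$ over $k$. As in \cite{AB}, the set of integral forms is denoted $\IF^G_\rho(k)$. Of particular interest are the non-abelian quaternionic groups, i.e., the finite groups that span a quaternion division algebra, since they can be realized over infinitely many minimal fields.

Cliff, Ritter and Weiss \cite{CRW} found that $Q_8$ has no integral form over $\Q(\sqrt{-35})$, and Serre \cite{Se} used genus theory to decide the existence question over imaginary quadratic fields. For the same fields, Kr\"amer \cite{Kr} determined the non-cyclic finite subgroups of $\mathrm{PSL}_2(\OO_k)$ and counted their conjugacy classes. Hofmann \cite{Ho} gave an algorithm deciding whether a given representation has an integral form.

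Aguil\'o-Vidal, Arenas-Carmona and Saavedra-Lagos \cite{AAS,AAS2} count integral forms by means of branches in Bruhat-Tits buildings. They obtain formulas for dihedral groups and for certain metacyclic groups over their field of definition. In general their method starts from explicit matrices. Arenas-Carmona and Bravo \cite{AB} introduced twisted trees in order to treat all local splitting fields of a quaternionic group together. Their global result \cite[Th.~2.6]{AB} concerns $Q_8$ over an imaginary quadratic field where an integral form exists. If $h$ is the order of the $2$-torsion of the class group, it states that the number of forms is $2h$, or $4h$, or, in a last case, one of $h$ and $3h$. They leave open how to separate the last two values without writing down a representation.

The difficulty is one of base point. Branches tell us which lattices are invariant, and spinor class fields compare the Steinitz classes of any two of them; see \cite{CF} for a related study of Kleinian groups. Neither tells us which lattice is free. In this work we express the Steinitz class itself as a product of local terms. In dimension two we use Hilbert reciprocity in the field generated by a lift of a projective involution (\S\ref{s4}). Together with the branches (\S\ref{s5}), this gives a formula for all groups and all fields, whose consequences for $Q_8$ are drawn in \S\ref{s6}. In higher dimension we use Galois cohomology (\S\ref{s7}). The use of reciprocity laws to locate a spinor genus is in the spirit of Colliot-Th\'el\`ene and Xu \cite{CX}. The local results are not the main novelty: for the shape of branches see \cite{Ar,BC}, and for quaternion groups see \cite[\S8]{AB} and \cite{Du}. We prove the versions that we need.

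\subparagraph{Conventions.} For a finite place $\wp$ of $k$, we write $\nu=\nu_\wp$ for the valuation with value group $\mathbb Z$, $\pi$ for a uniformizer and $q=q_\wp$ for the size of the residue field. The ordinary class group is $\Cl_k$, and $\Nm$ denotes a norm. The $N$-th power residue symbol $\leg{\cdot}{\cdot}_N$ is $1$ when $N=1$. Roots of unity are viewed as complex numbers through a fixed embedding. The dihedral group $D_m$ has order $2m$, where $m\geq2$.

\section{Main results}\label{s2}

We begin with the faithful two dimensional representation $\rho$ of $Q_8$.

\begin{Theorem}\label{tQ}
Let $k$ be a number field splitting $\big(\frac{-1,-1}{\Q}\big)$. Let $U$ be the set of all $u\in\OO_k$ such that $u\OO_k=\uu^2$ for some ideal $\uu$, $u\equiv1\pmod 4$, and $u\equiv1\pmod{4\wp}$ at each dyadic place with $\nu_\wp(2)$ odd. Put $\chi_u(\wp)=1$ if $u$ is a square in $k_\wp$, and $\chi_u(\wp)=-1$ otherwise. Then
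$$\sharp\IF^{Q_8}_\rho(k)=\sum_u(-1)^{(\Nm\uu-1)/2}\prod_{\wp\mid2}\ \sum_{i=0}^{\nu_\wp(2)}q_\wp^{\lfloor i/2\rfloor}\chi_u(\wp)^i,$$
where $u$ runs over representatives of $U$ modulo $k^{*2}$.
\end{Theorem}

\begin{Corollary}\label{cS}
Let $k$ be any number field. Then $Q_8$ embeds in $\GL_2(\OO_k)$ if and only if either $\sqrt{-1}\in k$, or $k(\sqrt{-1})$ is contained in a cyclic quartic extension of $k$ that is unramified at all odd finite places.
\end{Corollary}

\begin{Corollary}\label{cI}
Let $k=\Q(\sqrt{-d})$, where $d>0$ is square-free and $d\not\equiv7\pmod8$. Then
$$\sharp\IF^{Q_8}_\rho(k)=3\prod_\ell\left(1+\leg{-1}{\ell}\right)+\prod_\ell\left(1+\leg{-2}{\ell}\right),$$
where $\ell$ runs over the odd prime divisors of $d$.
\end{Corollary}

Thus, in the undecided case of \cite[Th.~2.6]{AB}, the value $3h$ occurs exactly when $d$ is a sum of two squares. The conditions in Cor.~\ref{cI} already appear in \cite{Se} and \cite[Satz 6.8]{Kr}. The point of Th.~\ref{tQ} is that $k$ is arbitrary, so that genus theory is no longer available.

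Now let $\rho:G\to\GL_2(k)$ be any absolutely irreducible representation, and identify $G$ with its image. The image $\bar G\subseteq\mathrm{PGL}_2(k)$ is $D_m$, $A_4$, $S_4$ or $A_5$. We attach to $\rho$ a power $N$ of $2$ and an element $a\in\OO_k$, according to three types.
\begin{itemize}
\item[(Q)] Either $\bar G\in\{A_4,S_4,A_5\}$, or $\bar G=D_m$ with $m$ a power of $2$ and $\det G\subseteq k^{*2}$. Put $N=2$ and $a=-1$.
\item[(M)] $\bar G=D_m$ with $m$ a power of $2$ and $\det G\not\subseteq k^{*2}$. Put $N=1$ and $a=1$.
\item[(D)] $\bar G=D_m$, and the odd part $m'$ of $m$ exceeds $1$. Put $a=1-4(\theta+\theta^{-1})^{-2}$, where $\theta$ is a primitive $m'$-th root of unity. Choose $\bj\in G$ of $2$-power order lifting a reflection, and let $N$ be the order of the scalar $\bj^2$.
\end{itemize}
Set $\mathfrak a=\prod_\wp\wp^{\lfloor\nu_\wp(a)/2\rfloor}$. Define polynomials $P_\wp(T)$ by $P_\wp=1$, with three exceptions.
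\begin{itemize}
\item[(a)] $\bar G=D_m$ with $m$ a power of $2$, and $\wp\mid2$. Let $e$ be the largest integer $e\leq2\nu(2)/m$ such that every element of $\det G$ is a square modulo $\wp^e$. Put $P_\wp=\sum_{i=0}^eq^{\lfloor i/2\rfloor}T^i$.
\item[(b)] $\bar G=D_m$ with $m$ a power of an odd prime $p$, and $\wp\mid p$. Let $e=\nu(a)$. Put $P_\wp=\sum_{i=0}^eT^i$ if $q\equiv1\pmod{2N}$, and $P_\wp=T^{e/2}$ otherwise.
\item[(c)] $\bar G=A_4$ and $\wp\mid2$. Let $e=\nu(2)$. Put $P_\wp=\sum_{i=0}^eT^i$ if $q\equiv1\pmod3$, and $P_\wp=T^{e/2}$ otherwise.
\end{itemize}
We shall see that $e$ is even whenever $T^{e/2}$ occurs. Call $\wp$ \emph{balanced} if it is in this list and $e$ is odd, i.e., if $P_\wp(-1)=0$. Let $\X$ be the group of characters $\chi:\Cl_k\to\{\pm1\}$ that are trivial at all balanced places. A \emph{normalized generator} of $\chi\in\X$ is an element $u\in\OO_k$, prime to $2a$, such that $k(\sqrt u)$ is the class field of $\chi$ and:
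\begin{itemize}
\item $u\equiv1\pmod{4\wp}$ at every balanced place;
\item $u\equiv1\pmod4$ if $N\leq2$, while $k(u^{1/N})/k$ is unramified at the dyadic places if $N\geq4$.
\end{itemize}
Such elements exist by the approximation theorem. Indeed, at each $\wp\mid2a$ the conditions are open, and they are met in the required square class: take $1$ if $\chi(\wp)=1$, and a suitable Kummer generator of an unramified extension otherwise. Write $u\OO_k=\uu^2$ and put
\begin{equation}\label{eps}
\epsilon(\chi)=\leg a\uu_N\leg u{\mathfrak a}_N^{-1}\qquad\text{if }\bar G\neq A_5 .
\end{equation}
If $\bar G=A_5$, then $k$ contains $F=\Q(\sqrt5)$, the norm $\Nm_{k/F}u$ is a square in $F$, and we put
\begin{equation}\label{eps5}
\epsilon(\chi)=\operatorname{sign}\Nm_{F/\Q}\sqrt{\Nm_{k/F}u}.
\end{equation}

\begin{Theorem}\label{tM}
Let $\rho:G\to\GL_2(k)$ be an absolutely irreducible representation of a finite group over a number field. Then $\epsilon(\chi)$ equals $\pm1$ and is independent of $u$, and
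$$\sharp\IF^G_\rho(k_\wp)=P_\wp(1),\qquad\sharp\IF^G_\rho(k)=\sum_{\chi\in\X}\epsilon(\chi)\prod_\wp P_\wp\big(\chi(\wp)\big).$$
The set $\IF^G_\rho(k)$ is non-empty if and only if the term of $\chi$ in this sum is positive for every $\chi$ that is trivial at all places with $P_\wp(1)>1$.
\end{Theorem}

This covers every non-abelian quaternionic group over every number field splitting its algebra. The local formula contains the cardinalities in \cite[Th.~2.3--2.5]{AB}. For instance, $Q_8$ with $e=q=4$ gives $1+1+4+4+16=26$.

We turn to arbitrary dimension. Let $\A$ be a central simple $F$-algebra of degree $n$. Put $C=\mathbb Z/n\mathbb Z$ and $\Gamma=\mathrm{Gal}(\bar F/F)$. For each place $\p$ of $F$ fix an embedding $\bar F\to\bar F_\p$, with inertia and decomposition groups $I_\p\subseteq\Gamma_\p$. These are equal when $\p$ is infinite. For finite $\p$, fix an arithmetic Frobenius $\varphi_\p$ and a maximal order $\D_\p$ in the matrix algebra $\A\otimes F_\p^{\mathrm{ur}}$. We assume that, for almost all $\p$, it is generated by one fixed $\OO_F$-order. The relative type of two local maximal orders in a matrix algebra is $t(\D,\gamma\D\gamma^{-1})=\nu(\det\gamma)\in C$. Put $r_\p=t(\D_\p,\varphi_\p\D_\p)$. For infinite $\p$, put $r_\p=n/2$ if $\A$ ramifies at $\p$, and $r_\p=0$ otherwise.

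Let $k/F$ be a finite extension splitting $\A$, and let $X$ be the $\Gamma$-set of $F$-embeddings $k\to\bar F$. By class field theory and Shapiro's lemma, a homomorphism $\chi:\Cl_k\to C$ is represented by a cocycle $c:\Gamma\to C^X$. Since $\chi$ is unramified, we can choose $g_\p\in C^X$ with $c(\sigma)=\sigma g_\p-g_\p$ for all $\sigma\in I_\p$. For finite $\p$, the function $f_\p=c(\varphi_\p)-\varphi_\p g_\p+g_\p$ is then $I_\p$-invariant. For a maximal order $\D$ of $\A\otimes_Fk$, or of its completion at $\p$, let $t_\p(x)=t\big(\D_\p,x(\D)\big)$, computed over the field $x(k)F_\p^{\mathrm{ur}}$. Define
\begin{equation}\label{ell}
\ell_\p(\D)=r_\p\sum_{x\in X}g_\p(x)+\sum_{x\in I_\p\backslash X}t_\p(x)f_\p(x)\in C,
\end{equation}
where the second sum is omitted at infinite places.

\begin{Theorem}\label{tH}
There is a class $\mathfrak c\in\Cl_F$, depending only on $\A$ and on the data fixed over $F$, with the following property. For every splitting field $k$, every $\chi:\Cl_k\to C$, and every lattice $\Lambda$ in the simple $(\A\otimes_Fk)$-module, the Steinitz class of $\Lambda$ satisfies
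$$\chi(\St\Lambda)=\chi(\mathfrak c\OO_k)+\sum_\p\ell_\p(\operatorname{End}\Lambda).$$
Consequently, if a finite group $G\subseteq\A^*$ spans $\A$, its $n$-dimensional representation over $k$ satisfies
$$\sharp\IF^G_\rho(k)=\sum_\chi\mathbf e\Big(\chi(\mathfrak c\OO_k)+\sum_{\p\mid\infty}\ell_\p\Big)\prod_{\p\nmid\infty}\sum_\D\mathbf e\big(\ell_\p(\D)\big).$$
Here $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x/n)$, and $\D$ runs over the maximal orders of $\A\otimes_Fk\otimes_FF_\p$ containing $G$.
\end{Theorem}

Every absolutely irreducible representation arises in this way, with $F$ its character field. The class $\mathfrak c$ disappears when $n$ is prime to the class number of $F$, in particular for rational characters. Unlike Th.~\ref{tM}, this result is not a closed formula: for $n>2$ we do not evaluate the local sums, and we do not compute $\mathfrak c$ in general.

\section{Integral representations, lattices and trees}\label{s3}

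The Steinitz class $\St\Lambda$ of a lattice $\Lambda\subseteq k^n$ is the class of $\bigwedge^n\Lambda$ in $\Cl_k$. It is trivial exactly when $\Lambda$ is free. Let $\Sb_\wp$, the branch of $G$, be the set of homothety classes of $G$-invariant lattices in $k_\wp^n$. Since $\OO_k[G]$ is an order of full rank, $\Sb_\wp$ is finite and non-empty, and it is a singleton for almost all $\wp$. By Schur's lemma it is in bijection with $\IF^G_\rho(k_\wp)$.

Each $x\in\prod_\wp\Sb_\wp$ comes from an invariant global lattice, which is unique up to multiplication by a fractional ideal. Hence $\St x$ is defined modulo $n$-th powers. The following is a reformulation of a count made in \cite{AAS,AAS2}.

\begin{Prop}\label{count}
We have $\sharp\IF^G_\rho(k)=\sum_\chi Z(\chi)$, where $\chi$ runs over the characters of $\Cl_k$ with $\chi^n=1$, and $Z(\chi)=\sum_x\chi(\St x)$.
\end{Prop}

\begin{proof}
By Schur's lemma, integral forms correspond to $k^*$-orbits of free invariant lattices. The orbits of invariant lattices over a given $x$ form a torsor under $\Cl_k$, and $\St(\mathfrak b\Lambda)=[\mathfrak b]^n\St\Lambda$. So the number of free ones is the order of the $n$-torsion of $\Cl_k$ if $\St x$ is an $n$-th power, and is $0$ otherwise. In both cases it equals $\sum_\chi\chi(\St x)$.
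\end{proof}

From now until \S\ref{s7} we assume $n=2$. Then $\Sb_\wp$ is the vertex set of the subtree fixed by $\bar G$ in the Bruhat-Tits tree of $K=k_\wp$. In particular the invariant lattices depend only on $\bar G$. We use the following standard facts; see \cite[\S II.1]{Trees} and \cite[\S3]{AB}.
\begin{itemize}
\item[(T1)] The vertices at distance $i$ from $[\Lambda]$ correspond, $\GL(\Lambda)$-equivariantly, to the lines of $\Lambda/\pi^i\Lambda$, i.e., to its free direct summands of rank one.
\item[(T2)] $\dist(v,\bg v)\equiv\nu(\det\bg)\pmod2$.
\item[(T3)] Let $\bg$ be integral with unit discriminant. If its eigenvalues lie in $K$, its invariant lattices are those spanned by eigenvectors, and their classes form a maximal path. Otherwise they form a single vertex.
\end{itemize}
We say that an integral matrix $\bj$ is \emph{cyclic} at $[\Lambda]$ if $\Lambda=\OO_K[\bj]\xi$ for some vector $\xi$. Equivalently, $\bj$ preserves $\Lambda$ and is not scalar on $\Lambda/\pi\Lambda$.

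A \emph{$\chi$-system} is a family of $\mathbb C^*$-valued functions $\lambda_\wp$ on the vertices of the local trees such that
\begin{equation}\label{sys}
\lambda_\wp(v')=\chi(\wp)^{\dist(v,v')}\lambda_\wp(v)\qquad\text{and}\qquad\chi(\St\Lambda)=\prod_\wp\lambda_\wp([\Lambda_\wp])
\end{equation}
for all $v$, $v'$ and $\Lambda$, almost all factors being $1$. Given the first identity, by (T2) it suffices to check the second for one lattice. For example, a free lattice $\Lambda_0$ defines a $\chi$-system by the conditions $\lambda_\wp([\Lambda_{0,\wp}])=1$. For any $\chi$-system we have
$$Z(\chi)=\prod_\wp Z_\wp,\qquad\text{where } Z_\wp=\sum_{v\in\Sb_\wp}\lambda_\wp(v).$$

\section{Hilbert symbols and Steinitz classes}\label{s4}

In this section $\bi,\bj\in\GL_2(k)$ satisfy $\bi^2=a\in k^*$, $\bj^2=b$ and $\bi\bj=-\bj\bi$, where $b\in k$ is a root of unity whose order $N\geq2$ is a power of $2$. We fix a character $\chi:\Cl_k\to\{\pm1\}$ with class field $k(\sqrt u)$.

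Let $(x,y)_M$ be the Hilbert symbol of order $M$, normalized so that $(x,\pi)_M=\leg x\wp_M$ for units $x$ when $\wp\nmid M$. We use its usual properties \cite[\S V.3, \S VI.8]{Ne}, \cite[Ch.~XIV]{LF}. It is bimultiplicative, antisymmetric and equivariant under field isomorphisms. It satisfies $(x,y)_M^{d}=(x,y)_{M/d}$ for $d\mid M$, the product formula, and the projection formula $(x,y)_L=(\Nm_{L/K}x,y)_K$ for $y\in K^*$. In particular, $(x,u)_2=\chi(\wp)^{\nu(x)}$ in $k_\wp$.

Let $K$ be a $p$-adic field containing $b$. Let $K'=K[\bj]$, an \'etale quadratic algebra with involution $t\mapsto\bar t$. The cyclic group $\langle\bj\rangle$ maps isomorphically onto the group of $2N$-th roots of unity of each field factor of $K'$. For $x,y\in K'^*$, let $[x,y]\in\langle\bj\rangle$ be the product, over these factors, of the Hilbert symbols of order $2N$. We embed $\langle\bj\rangle$ in $\mathbb C^*$ compatibly with $\langle b\rangle$. Since $\bar\bj=-\bj=\bj^{1+N}$, for $t\in K'^*$ and $y\in K^*$ we have
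\begin{equation}\label{hil}
[t,y]^2=(t\bar t,y)_N,\qquad[t,y]^N=(t\bar t,y)_2,\qquad[\bar t,y]=[t,y]^{1+N}.
\end{equation}

Now take $K=k_\wp$. For a generator $\xi$ of the $K'$-module $K^2$, let $v_\xi$ be the class of $\OO_K[\bj]\xi$, and define $z_\xi\in K'$ by $\bi\xi=z_\xi\xi$. Applying $\bi$ again gives $z_\xi\bar z_\xi=a$.

\begin{Prop}\label{rec}
The function $\lambda_\wp(v)=[z_\xi,u]\,\chi(\wp)^{\dist(v,v_\xi)}$ is independent of $\xi$, and these functions form a $\chi$-system.
\end{Prop}

\begin{proof}
Replacing $\xi$ by $t\xi$ multiplies $z_\xi$ by $\bar t/t$. By \eqref{hil}, this multiplies the symbol by $(t\bar t,u)_2=\chi(\wp)^{\nu(t\bar t)}$. By (T2), the distance changes by $\nu(t\bar t)$ modulo $2$. This proves independence.

Next take a global generator $\xi\in k^2$. The lattice $\OO_k[\bj]\xi$ is free. The field factors of $k[\bj]$ have no real places, so $\prod_\wp[z_\xi,u]=1$ by the product formula in these fields. Thus \eqref{sys} holds for this lattice.
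\end{proof}

It remains to evaluate $\lambda_\wp$ at one convenient vertex.

\begin{Lemma}\label{tame}
Let $\wp$ be odd, with $\nu(a)=2\alpha$ and $\nu(u)=2\beta$. Then $\OO_K[\pi^{-\alpha}\bi,\bj]$ is a maximal order, and its vertex $o$ satisfies
$$\lambda_\wp(o)=\leg a\wp_N^{\beta}\quad\text{if }\alpha=0,\qquad\lambda_\wp(o)=\leg u\wp_N^{-\alpha}\chi(\wp)^\alpha\quad\text{if }\beta=0.$$
\end{Lemma}

\begin{proof}
The order has unit discriminant, so it is maximal. Its reduction is not commutative, so $\bj$ is cyclic at $o$. Write $o=v_\xi$. Then $z_\xi=\pi^\alpha z_0$ with $z_0\in\OO_K[\bj]^*$. The symbol of two units is trivial, since $\wp$ is odd. If $\alpha=0$, we get $[z_\xi,u]=[z_0,\pi]^{2\beta}=(a,\pi)_N^\beta$ by \eqref{hil}. If $\beta=0$, we get $[z_\xi,u]=[u,\pi]^{-\alpha}$. In this case $u=t\bar t$ for some $t$, because $K'/K$ is unramified. Hence $[u,\pi]=[t,\pi]^{2+N}=(u,\pi)_N(u,\pi)_2$, and the formula follows.
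\end{proof}

\begin{Lemma}\label{wild}
Let $\wp$ be dyadic, let $u$ be a unit at $\wp$, and let $z\in\OO_K[\bj]^*$. Then $[z,u]=1$ in each of the following cases.
\begin{itemize}
\item[(1)] $K(u^{1/N})/K$ is unramified and $z\in1+2\OO_K[\bj]$.
\item[(2)] $N=2$, $u\equiv1\pmod4$, and either $\nu(2)$ is even or $u\equiv1\pmod{4\pi}$.
\end{itemize}
\end{Lemma}

\begin{proof}
In both cases $u=y^N$ for a unit $y$ of an unramified extension $L/K$. Then $\OO_L[\bj]$ is an unramified extension of the complete local ring $\OO_K[\bj]$. The residual norm and the trace are surjective, so successive approximation gives a unit $z_1=s+t\bj\in\OO_L[\bj]$ whose norm to $\OO_K[\bj]$ is $z$. In case (1), using the filtration by powers of $2$, we can take $z_1\in1+2\OO_L[\bj]$. The projection formula and \eqref{hil} give
$$[z,u]_K=[z_1,y^N]_L=(s^2-bt^2,y)_2,$$
where the last symbol is taken in $L$.

In case (1), $s^2-bt^2\equiv1\pmod4$, so its square root generates an unramified extension of $L$. As $y$ is a unit, the symbol is trivial.

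In case (2), $s^2+t^2\equiv(s+t)^2\pmod2$. So, up to a square, the first entry is $1-x$ with $x\in2\OO_L$. Write $y=1+2y_1$, so that $y_1^2+y_1=(u-1)/4$ and $y_1$ is integral. If $u\equiv1\pmod{4\pi}$, we can choose the sign of $y$ so that $\pi\mid y_1$. If $\nu(2)$ is even, then $2y_1\equiv y_2^2\pmod{2\pi}$ for some $y_2\in\pi\OO_L$, whence $y\equiv(1+y_2)^2\pmod{2\pi}$. In either case, up to a square, $y$ is $1-x'$ with $x'\in2\pi\OO_L$. We can assume $x\neq0$. The element $(1-x)+x(1-x')=1-xx'$ is congruent to $1$ modulo $4\pi$, so it is a square. Therefore $\big(1-x,x(1-x')\big)_2=1$. Since $(1-x,x)_2=1$, we conclude that $(1-x,1-x')_2=1$.
\end{proof}

\section{Branches of finite groups}\label{s5}

When $\bar G=D_m$, we let $\br\in G$ lift a generator of the group of rotations, and we call reflections the elements of $G$ that do not lift rotations. The reflections generate $G$. If $\bj$ is one of them, then $\bj$ and $\br\bj$ have trace zero, whence $\bj\br\bj^{-1}=\bar\br:=\operatorname{tr}\br-\br$.

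\begin{Lemma}\label{ball}
Let $\wp$ be dyadic, and let $\bar G=D_m$ with $m$ a power of $2$. If some reflection $\bj$ is cyclic at $v\in\Sb_\wp$, then
$$\sum_{v'\in\Sb_\wp}T^{\dist(v,v')}=P_\wp(T).$$
If $G=Q_8$, then $\Sb_\wp$ is the vertex set of a ball of radius $\nu(2)/2$ with $v$ on its boundary.
\end{Lemma}

\begin{proof}
Write $v=[\Lambda]$ with $\Lambda=\OO_K[\bj]\xi$, and put $\delta=2\nu(2)/m$. We have $\br\bj-\bj\br=(2\br-\operatorname{tr}\br)\bj$. If $m=2$, the trace is $0$. If $m\geq4$, the eigenvalues of $\br$ are units whose ratio has order $m$, so $\nu(\operatorname{tr}\br)=\delta<\nu(2)$. In both cases $\br\bj-\bj\br$ is $\pi^\delta$ times an automorphism of $\Lambda$.

This commutator kills every $G$-invariant line of $\Lambda/\pi^i\Lambda$, so such a line exists only if $i\leq\delta$. For $i\leq\delta$, the element $\br$ commutes with $\bj$ on the cyclic module $\Lambda/\pi^i\Lambda$, so it acts as a polynomial in $\bj$. Hence the $G$-invariant lines are the $\bj$-invariant ones. These are spanned by the vectors $t\xi+\bj\xi$ with $t^2\equiv\bj^2\pmod{\pi^i}$. Since $\pi^i\mid2$, squaring is additive modulo $\pi^i$, and the number of solutions $t$ is $0$ or $q^{\lfloor i/2\rfloor}$.

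If there is a solution, every reflection $\bg$ has an eigenvector modulo $\pi^i$, so $\det\bg=-\bg^2$ is a square modulo $\pi^i$. Then the same holds for all of $\det G$. Conversely, there is a solution if $\det\bj$ is a square modulo $\pi^i$. By (T1), this proves the first statement.

For $Q_8$, put $e=\nu(2)$. The invariant lines are the pairs $(i,t)$ with $i\leq e$ and $2\nu(t-1)\geq i$. Let $v_c$ be the midpoint of the path from $v$ to $(e,1)$. The path from $v$ to $(i,t)$ shares with it a segment of length $s=\min\big(i,e,\nu(t-1)\big)$. So the distance from $(i,t)$ to $v_c$ is $i-s+|s-e/2|$. This is at most $e/2$ exactly when $i\leq\min(e,2s)$, which is the same condition. Lines not of the form $(i,t)$ have $s=0$ and lie outside the ball.
\end{proof}

\begin{proof}[Proof of Th.~\ref{tM}]
In each case below we describe the branches. The description shows that $\sharp\Sb_\wp=P_\wp(1)$, and that a balanced branch has equally many vertices of each parity. Hence $Z(\chi)=0$ for $\chi\notin\X$. By Prop.~\ref{count}, the global formula follows once we prove
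\begin{equation}\label{goal}
Z(\chi)=\epsilon(\chi)\prod_\wp P_\wp\big(\chi(\wp)\big)
\end{equation}
for $\chi\in\X$ and any normalized generator $u$.

\smallskip\noindent\emph{Type (M).} We claim that either $\br$ or some reflection has an eigenvector in $k^2$. Suppose no reflection does, so that $-\det\bj$ is a non-square for every reflection $\bj$. The roots of unity of $k$ fall into two square classes. Hence all reflections have the same determinant modulo squares, and $\det\br$ is a square. By the hypothesis on $\det G$, the element $\det\bj$ is a non-square, so $-1$ is a square. Then $\br^{m/2}$, which has trace zero and square determinant, has two distinct eigenvalues in $k$. Its eigenvectors are eigenvectors of $\br$, and the claim follows.

If $\eta$ is an eigenvector of $\br$, let $\bj$ be any reflection. If $\eta$ is an eigenvector of a reflection $\bj_0$, let $\bj=\br\bj_0$. In both cases $\Lambda_0=\OO_k\eta+\OO_k\bj\eta$ is a free invariant lattice, and $\bj$ is cyclic at all its completions. At odd places, $\OO_K[\br^{m/2},\bj]$ is maximal, so the branch is one vertex. The $\chi$-system defined by $\Lambda_0$, together with Lemma~\ref{ball}, gives \eqref{goal} with $\epsilon=1$.

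\smallskip\noindent\emph{Type (Q).} If $\bar G\neq S_4$, then $\det G\subseteq k^{*2}$, and we replace $G$ by the preimage of $\bar G$ in $\SL_2(k)$. If $\bar G=S_4$, we consider the preimage of its subgroup $A_4$. In all cases we obtain a subgroup $Q_8=\langle\bi,\bj\rangle$, with $\bi=\br^{m/2}$ in the dihedral case. We use the $\chi$-system of Prop.~\ref{rec} with $a=b=-1$. By Lemma~\ref{tame}, the branch at an odd place is $\{o\}$, and
\begin{equation}\label{odd}
\prod_{\wp\nmid2}Z_\wp=\leg{-1}\uu_2.
\end{equation}
Now let $\wp$ be dyadic.

Suppose $\bar G=D_m$. The group is generated by $\bj$ and $\bj'=\br\bj$, both with square $-1$. As the branch is finite, some vertex in it has a neighbor outside it. By (T1), one of $\bj$ and $\bj'$ is cyclic there. Conjugation by the invertible matrix $\bj+\bj'$ exchanges $\bj$ and $\bj'$, so $\bj$ is cyclic at some $v=v_\xi\in\Sb_\wp$. Here $z_\xi\in\OO_K[\bj]^*$. If $\nu(2)$ is odd, then $m=2$, since $2\nu(2)/m$ is an integer, and $\wp$ is balanced. So Lemma~\ref{wild}(2) always applies, and $\lambda_\wp(v)=1$. By Lemma~\ref{ball}, $Z_\wp=P_\wp(\chi(\wp))$, which proves \eqref{goal}.

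Suppose $\bar G=A_4$, and put $e=\nu(2)$. Let $v$ be the vertex just found for $Q_8$, and let $v_c$ be the center of the ball of $Q_8$. Again $\lambda_\wp(v)=1$. The group $G$ is generated by $Q_8$ and the element $\bw=\frac12(-1+\bi+\bj+\bi\bj)$ of order $3$. This element normalizes $Q_8$, so it fixes $v_c$. By (T3), $\Sb_\wp$ is a diameter of the ball if $q\equiv1\pmod3$. Otherwise $\Sb_\wp=\{v_c\}$ and $e$ is even. If $e$ is even, then $\lambda_\wp(v_c)=\chi(\wp)^{e/2}$. If $e$ is odd, then $\chi(\wp)=1$ and $\lambda_\wp$ is identically $1$. In all cases $Z_\wp=P_\wp(\chi(\wp))$.

Suppose $\bar G=S_4$. It is the full normalizer of the image of $Q_8$, so it contains the class of $\bi-\bj$, whose determinant is $2$. Hence $2$ is a root of unity times a square, and $\prod_{\wp\mid2}\wp^{\nu(2)/2}$ is a principal ideal. The element $\bi-\bj$ fixes $v_c$ and conjugates $\bw$ to $\bw^{-1}$, so it reverses the diameter above when there is one. Therefore $\Sb_\wp=\{v_c\}$, and $\prod_{\wp\mid2}Z_\wp=\prod_{\wp\mid2}\chi(\wp)^{\nu(2)/2}=1$.

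Suppose $\bar G=A_5$, and let $F=\Q(\sqrt5)$. The icosian order $\OO_F[G]$ is maximal in an algebra that splits at all finite places of $F$ \cite[Ch.~V]{Vi}. So every branch is a single vertex. Let $F_2$ be the completion at the inert prime $2$, and identify $\OO_{F_2}[G]$ with $\mathbb M_2(\OO_{F_2})$. As $A_5$ is simple, $\bj$ is not scalar modulo $2$. A generator $\xi$ of $\OO_{F_2}^2$ over $\OO_{F_2}[\bj]$ then gives one element $z\in F_2[\bj]$, of norm $-1$, such that $Z_\wp=[z,u]$ at all dyadic places of $k$. By the projection formula, $F(\sqrt{\Nm_{k/F}u})$ is the class field of $\mathfrak b\mapsto\chi(\mathfrak b\OO_k)$. Since $F$ has class number one, $\Nm_{k/F}u=s^2$ with $s\in F$. The projection formula and \eqref{hil} give
$$\prod_{\wp\mid2}Z_\wp=[z,s^2]_{F_2}=(-1,s)_{2,F_2}.$$
Since $\Nm_{k/F}\uu=s\OO_F$, the product \eqref{odd} equals the product of $(-1,s)_2$ over the odd places of $F$. By the product formula, $Z(\chi)$ is the product of $(-1,s)_2$ over the two real places. This is \eqref{eps5}.

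\smallskip\noindent\emph{Type (D).} Choose $\bg\in G$ lifting a rotation, with eigenvalue ratio $\theta$, and put $\bs=\bg^2/\det\bg$. Its trace $\tau=\theta+\theta^{-1}$ is a unit. The matrix $\bi=2\bs/\tau-1$ anticommutes with $\bj$ and has square $a$. Put $b=\bj^2$. The order $\mathfrak H=\OO_k[\bs,\bj]=\OO_k\big[\frac{1+\bi}2,\bj\big]$ has reduced discriminant $a\OO_k$. It lies in $\OO_k[G]$, and has the same invariant lattices as $G$ if $m$ is odd. The element $a$ is a unit unless $m'$ is a power of a prime $p$. In that case the places dividing $a$ are those over $p$.

If $N\geq2$, we use the $\chi$-system of Prop.~\ref{rec}. If $N=1$, we take a vector $\eta\ne0$ fixed by $\bj$, and use the system defined by the free $\mathfrak H$-invariant lattice $\Lambda_0=\OO_k\eta+\OO_k\bs\eta$.

At $\wp\nmid a$ the order $\mathfrak H$ is maximal, so the branch is one vertex, and $\bj$ is cyclic there. If $N=1$, then $Z_\wp=1$. If $N\geq2$ and $\wp$ is odd, then $Z_\wp=\leg a\wp_N^{\nu(\uu)}$ by Lemma~\ref{tame}. If $N\geq2$ and $\wp$ is dyadic, write the vertex as $v_\xi$. Then $(1+z_\xi)/2\in\OO_K[\bj]$, so $Z_\wp=1$ by Lemma~\ref{wild}(1). The product of all these factors is $\leg a\uu_N$.

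Let $\wp\mid a$ and $e=\nu(a)$. If $q\equiv1\pmod{2N}$, then $\bj$ has an eigenvector $\eta\in K^2$, which we take as above when $N=1$. By (T3), the branch of $\mathfrak H$ consists of the classes $v_i$ of $\langle\eta,\pi^{-i}\bi\eta\rangle$, for $0\leq i\leq e$. When $e$ is even, $v_{e/2}$ is the vertex $o$ of $\OO_K[\pi^{-e/2}\bi,\bj]$. If $q\not\equiv1\pmod{2N}$, then $a$ is a norm from the unramified field $K[\bj]$. So $e$ is even, and the branch is the single vertex $o$, which we again call $v_{e/2}$. In all cases
\begin{equation}\label{seg}
\lambda_\wp(v_i)=\leg u\wp_N^{-\lfloor e/2\rfloor}\chi(\wp)^i.
\end{equation}
For $N=1$ this holds because $v_0=[\Lambda_{0,\wp}]$. For $N\geq2$ and $e$ even it is Lemma~\ref{tame}. The exponent $e$ can be odd only if $m$ is odd, as we see below. Then $\wp$ is balanced, so $u$ is a $2N$-th power in $K$, and both sides are $1$.

If $m$ is odd, summing \eqref{seg} over the branch gives \eqref{goal}. If $m$ is even, the class of $\bi$ is the only involution of $k[\bs]^*/k^*$, so it lies in $\bar G$. Hence $\bi/y\in G$ for some $y\in k^*$. It follows that $a\OO_k=y^2\OO_k$ and $\mathfrak a=y\OO_k$, and that $\Sb_\wp=\{v_{e/2}\}$ for $\wp\mid a$. By \eqref{seg}, these places contribute $\leg u{\mathfrak a}_N^{-1}\chi(\mathfrak a)=\leg u{\mathfrak a}_N^{-1}$. This proves \eqref{goal} in the last case.

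\smallskip
For $\chi\in\X$, the product in \eqref{goal} is a non-zero integer, and $Z(\chi)$ is an integer independent of $u$. So $\epsilon(\chi)$ is $\pm1$ and is independent of $u$. Finally, a branch with more than one vertex has vertices of both parities. Hence the Steinitz classes of the invariant lattices form a coset of the subgroup $H\subseteq\Cl_k$ generated by the squares and the places with $P_\wp(1)>1$. A character $\chi$ that is trivial on $H$ is constant on this coset, with value the sign of $Z(\chi)$. The coset contains the trivial class exactly when all these signs are positive.
\end{proof}

\section{Global integral representations of $Q_8$}\label{s6}

\begin{proof}[Proof of Th.~\ref{tQ}]
Here $\bar G=D_2$, the type is (Q), and $e=\nu(2)$. The field $k$ is totally imaginary, so $k(\sqrt u)/k$ is unramified for every $u\in U$. Thus $U$ is the set of normalized generators of the characters in $\X$. Since $\leg{-1}\uu_2=(-1)^{(\Nm\uu-1)/2}$, the result follows from Th.~\ref{tM}.
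\end{proof}

\begin{proof}[Proof of Cor.~\ref{cS}]
Either condition implies that $k$ splits $\big(\frac{-1,-1}\Q\big)$. For the second, recall that $k(\sqrt y)$ lies in a cyclic quartic extension only if $y$ is a sum of two squares. So we can assume that $k$ is a splitting field.

Fix $t\geq3$, and let $\psi=\leg{-1}\cdot_2$, a character of the ray class group modulo $2^t$. The elements of order at most $2$ in this group are the classes of the ideals $\uu$ with $\uu^2=u\OO_k$ and $u\equiv1\pmod{2^t}$. These $u$ are normalized generators of characters that are trivial at all dyadic places, and every such character has a generator of this form. By the last statement of Th.~\ref{tM}, an integral form exists if and only if $\psi$ is trivial on those classes, i.e., if and only if $\psi$ is the square of a character modulo $2^t$. As $t\geq3$ is arbitrary and $\psi$ corresponds to $k(\sqrt{-1})$, class field theory gives the result.
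\end{proof}

\begin{proof}[Proof of Cor.~\ref{cI}]
For a set $S$ of odd primes dividing $d$, put $u_S=\prod_{\ell\in S}(-1)^{(\ell-1)/2}\ell$. Its sign in Th.~\ref{tQ} is $\prod_{\ell\in S}\leg{-1}\ell$. Put $\kappa_S=\prod_{\ell\in S}\leg2\ell$, which is $1$ exactly when $u_S\equiv1\pmod8$.

If $d\not\equiv3\pmod4$, genus theory shows that the elements $u_S$ represent $U$ modulo squares without repetition. The dyadic place has $e=q=2$, and its local factor is $3+\kappa_S$. Summing over $S$ gives the formula.

If $d\equiv3\pmod8$, the representatives are the $u_S$ with $\kappa_S=1$, and the local factor is $2$. So we sum the signs over all $S$ with the weights $1+\kappa_S$. The result is $\prod_\ell\big(1+\leg{-1}\ell\big)+\prod_\ell\big(1+\leg{-2}\ell\big)$. The first product vanishes because $d\equiv3\pmod4$, so the formula holds again.
\end{proof}

\begin{Example}
For $d=5$, $6$ and $35$ we obtain $6$, $2$ and $0$ integral forms. This agrees with the examples in \cite[\S9]{AB} and with \cite{CRW}.
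\end{Example}

\begin{Example}
The binary icosahedral group has a faithful two dimensional representation over $k=\Q(\sqrt5,\sqrt{-11})$. The element $u=3+2\sqrt5$ is congruent to $1$ modulo $4$. It is prime to its conjugate, and their product $-11$ is a square in $k$. So $k(\sqrt u)/k$ is unramified. Here $\sqrt{\Nm_{k/F}u}=\pm u$ has norm $-11$, whence $\epsilon=-1$. Therefore this representation has no integral form, although its restriction to $Q_8$ has one already over $\Q(\sqrt{-11})$.
\end{Example}

\section{Central simple algebras of higher degree}\label{s7}

We keep the notation introduced before Th.~\ref{tH}. We now allow $k$ to be a finite product of splitting fields, so that $V$, the product of the simple modules, is free of rank $n$ over $k$. All definitions extend factor by factor, and both $\chi(\St\Lambda)$ and $\ell_\p$ are additive in the factors. For almost all $\p$ we have $r_\p=0$ and $t_\p=0$, so $\sum_\p\ell_\p$ is a finite sum.

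Let $\Sigma:C^X\to C$ be the sum of the coordinates. Put $A=\ker\Sigma$ and $B=\mu_n^X/\mu_n$. These Galois modules are Cartier dual. Cup product and the local invariant give pairings
$$\langle\ ,\ \rangle_\p:H^1(F_\p,B)\times H^1(F_\p,A)\to C.$$
They are perfect at real places \cite[\S7.2]{NSW}, and their sum vanishes on global classes, by the reciprocity law for the Brauer group. For $y\in(k\otimes F_\p)^*$, let $\kappa(y)\in H^1(F_\p,B)$ be the image of its Kummer class. By \cite[\S XIV.1]{LF} and Shapiro's lemma, one choice of sign for all the pairings gives
\begin{equation}\label{lcft}
\langle\kappa(y),c\rangle_\p=\chi_c(y).
\end{equation}
Here $\chi_c$ is the character of $(k\otimes F_\p)^*$ that local class field theory attaches to the image of $c$ in $H^1(F_\p,C^X)$. The same holds over finite extensions of $F_\p$.

Let $\omega$ be a basis of $\bigwedge^n_kV$. For $x\in X$, the space $V_x=V\otimes_{k,x}\bar F$ is a simple $\A_{\bar F}$-module with a volume element $\omega_x$. Consider the families of volume preserving $\A_{\bar F}$-isomorphisms $\phi_{xx'}:V_{x'}\to V_x$ satisfying $\phi_{xx'}\phi_{x'x''}=\phi_{xx''}$. They form a torsor under $B$, where $(\zeta_x)_x$ multiplies $\phi_{xx'}$ by $\zeta_x/\zeta_{x'}$. Let $\beta(\omega)\in H^1(F,B)$ be its class. The construction works over any extension of $F$, and has the following properties.
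\begin{itemize}
\item[(B1)] $\beta(y\omega)=\beta(\omega)+\kappa(y)$. Indeed, multiply $\phi_{xx'}$ by $x(y)^{1/n}/x'(y)^{1/n}$.
\item[(B2)] $\beta(\omega)=0$ exactly when $(V,\omega)$ comes by extension of scalars from an $n$-dimensional $\A$-module with a volume element over the base field. This is Galois descent.
\item[(B3)] If $X\subseteq X'$ corresponds to a direct factor, the projection $B_{X'}\to B_X$ sends $\beta$ to $\beta$. It is dual to the extension by zero $A_X\to A_{X'}$.
\end{itemize}

\begin{Lemma}\label{loc}
Assume that $c$ takes values in $A$. Let $\omega_\p$ generate $\bigwedge^n\Lambda_\p$ if $\p$ is finite, and let it be any basis if $\p$ is infinite. Then $\langle\beta(\omega_\p),c\rangle_\p=\ell_\p(\operatorname{End}\Lambda)$.
\end{Lemma}

\begin{proof}
The statement is local, and we prove it for any \'etale $F_\p$-algebra splitting $\A$. We omit the index $\p$ from $I$, $\varphi$, $r$, $t$, $f$ and $g$, and we write $\partial g$ for the cocycle $\sigma\mapsto\sigma g-g$.

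Assume first that $\p$ is finite and $g=0$. Then $c$ is unramified and $c(\varphi)=f$. Choose an unramified extension $E/F_\p$, of degree $m$, such that $\varphi^m$ acts trivially on $I\backslash X$, and $\D_\p$ is generated by the endomorphism ring of a lattice in an $n$-dimensional $\A_E$-module $W$. Let $\omega_W$ generate the determinant of this lattice. The class of $c$ is the corestriction of the unramified class $c'$ over $E$ with $c'(\varphi^m)=f$. Indeed, for procyclic groups $H^1$ is the module of coinvariants, and corestriction is the natural projection. So the pairing can be computed over $E$, with $c'$ in place of $c$.

Over $E$ we identify $V$ with the extension of scalars of $W$, and write $\omega_\p=y\omega_W$. By (B1) and (B2), $\beta(\omega_\p)$ restricts to $\kappa(y)$. The field factors of $k\otimes_FE$ are indexed by $I\backslash X$. In the factor of $x$, the valuation of $y$ is $t(x)$ modulo $n$, and the unramified character $\chi_{c'}$ takes the value $f(x)$ on a uniformizer. By \eqref{lcft}, the pairing equals $\sum_{I\backslash X}t(x)f(x)$, as required.

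Now let $g$ be arbitrary. Enlarge the local algebra by one factor, an unramified splitting field with set of embeddings $X_1$, and choose any lattice for it. Extend $c$ and $g$ by zero. By (B3), the pairing is unchanged. Choose $h$ supported on $X_1$ with $\Sigma h=\Sigma g$. Then $g-h\in A$, so $c$ is cohomologous to $c-\partial g+\partial h$. This cocycle is unramified, with value $f+\varphi h-h$ at $\varphi$. By the first case, the pairing equals
$$\sum_{x\in I\backslash X}t(x)f(x)+\sum_{x\in X_1}\big(t(\varphi x)-t(x)\big)h(x).$$
Relative types are additive and Galois invariant, so $t(\varphi x)=r+t(x)$ on $X_1$. The last sum is therefore $r\Sigma h=r\Sigma g$, as in \eqref{ell}.

If $\p$ is infinite, then $c=\partial g$. We add the factor $F_\p$ if $\A$ splits at $\p$, and the factor $\mathbb C$ otherwise. As before, $c$ is cohomologous to $\partial h$, where $h$ is supported on $X_1$ and $\Sigma h=\Sigma g$. In the split case $\partial h=0$. In the other case, by (B3), we can compute the pairing on $X_1$ alone. There $A$ is $C$ with the sign action, so $H^1(\mathbb R,A)=C/2C$, and $\partial h$ has class $\Sigma h$. By (B2), $\beta\neq0$. Since the pairing is perfect, its value is $(n/2)\Sigma h$.
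\end{proof}

\begin{proof}[Proof of Th.~\ref{tH}]
For each set of data $\big(k,\Lambda,c,(g_\p)_\p\big)$ put $\Delta=\chi(\St\Lambda)-\sum_\p\ell_\p(\operatorname{End}\Lambda)$. The homomorphism $\Sigma c:\Gamma\to C$ is the corestriction of $\chi$. By class field theory it corresponds to the character $\psi(\mathfrak b)=\chi(\mathfrak b\OO_k)$ of $\Cl_F$.

Assume $\psi=0$, so that $c$ takes values in $A$. Choose a global basis $\omega$, and write $\omega_\p=y_\p\omega$, with $y_\p=1$ at the infinite places. The id\`ele $(y_\p)_\p$ represents $\St\Lambda$. Using \eqref{lcft}, (B1), the vanishing of $\sum_\p\langle\beta(\omega),c\rangle_\p$ and Lemma~\ref{loc}, we obtain
$$\chi(\St\Lambda)=\sum_\p\langle\kappa(y_\p),c\rangle_\p=\sum_\p\langle\beta(\omega_\p),c\rangle_\p=\sum_\p\ell_\p(\operatorname{End}\Lambda).$$
Thus $\Delta=0$ whenever $\psi=0$.

Both $\Delta$ and $\psi$ are additive under products of algebras, and both change sign when $c$ and the $g_\p$ do. Hence the characters $\psi$ that occur form a subgroup of $\mathrm{Hom}(\Cl_F,C)$, and $\Delta$ is a well defined homomorphism from this subgroup to $C$. Since $C$ is self-injective, this homomorphism extends to $\mathrm{Hom}(\Cl_F,C)$. The extension is evaluation at some $\mathfrak c\in\Cl_F$, which proves the first formula. The second follows from it and Prop.~\ref{count}, because homothety classes of local invariant lattices correspond to local maximal orders containing $G$.
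\end{proof}

\begin{Example}
Assume that $n$ is even and prime to the class number of $F$, and that $\OO_F[G]$ is a matrix ring at every finite place. Let $\D_\p$ be generated by $G$. Then $\ell_\p=0$ at all finite places for any invariant lattice $\Lambda$. Let $k(\sqrt u)$ be the class field of $\chi$ modulo $2$. Choose a square root $y\in k\otimes_F\bar F$ of $u$ with $\sigma y/y=(-1)^{c(\sigma)}$. Its norm $s$ lies in $F$, and $s^2=\Nm_{k/F}u$. At a real place $\p$ where $\A$ ramifies, $(-1)^{g_\p}y$ lies in $k\otimes_FF_\p$, a product of copies of $\mathbb C$, so its norm is positive. Therefore $\mathbf e\big(\chi(\St\Lambda)\big)$ is the product of the signs of $s$ at those places. For the binary icosahedral group this gives a second proof of the formula with the sign \eqref{eps5}.
\end{Example}

\begin{thebibliography}{AAS2}
\bibitem[AAS]{AAS} B.~Aguil\'o-Vidal, L.~Arenas-Carmona and M.~Saavedra-Lagos, Two dimensional integral representations via branches of the Bruhat-Tits tree, \emph{J. Number Theory} 284 (2026), 62--103.
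\bibitem[AAS2]{AAS2} B.~Aguil\'o-Vidal, L.~Arenas-Carmona and M.~Saavedra-Lagos, On some representations of metacyclic groups whose integral forms can be computed from a single residual representation, arXiv:2608.08854.
\bibitem[Ar]{Ar} L.~Arenas-Carmona, Eichler orders, trees and representation fields, \emph{Int. J. Number Theory} 9 (2013), 1725--1741.
\bibitem[AB]{AB} L.~Arenas-Carmona and C.~Bravo, Computing quaternionic representations via twisted forms of Bruhat-Tits trees, arXiv:2512.22713.
\bibitem[BC]{BC} J.~Bella\"iche and G.~Chenevier, Sous-groupes de $\GL_2$ et arbres, \emph{J. Algebra} 410 (2014), 501--525.
\bibitem[CF]{CF} T.~Chinburg and E.~Friedman, The finite subgroups of maximal arithmetic Kleinian groups, \emph{Ann. Inst. Fourier} 50 (2000), 1765--1798.
\bibitem[CRW]{CRW} G.~Cliff, J.~Ritter and A.~Weiss, Group representations and integrality, \emph{J. reine angew. Math.} 426 (1992), 193--202.
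\bibitem[CX]{CX} J.-L.~Colliot-Th\'el\`ene and F.~Xu, Brauer-Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms, \emph{Compos. Math.} 145 (2009), 309--363.
\bibitem[Du]{Du} Y.~Du, Quaternion fixed balls and lattices of minimal covolume in $\SL_2$ over dyadic local fields, arXiv:2611.28453.
\bibitem[Ho]{Ho} T.~Hofmann, \emph{Integrality of representations of finite groups}, thesis, TU Kaiserslautern, 2016.
\bibitem[Kr]{Kr} N.~Kr\"amer, Imagin\"arquadratische Einbettung von Ordnungen rationaler Quaternionenalgebren, und die nichtzyklischen endlichen Untergruppen der Bianchi-Gruppen, arXiv:1207.6460.
\bibitem[Ne]{Ne} J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.
\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.
\bibitem[Se1]{LF} J.-P.~Serre, \emph{Local Fields}, Springer, 1979.
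\bibitem[Se2]{Trees} J.-P.~Serre, \emph{Trees}, Springer, 1980.
\bibitem[Se3]{Se} J.-P.~Serre, Three letters to Walter Feit on group representations and quaternions, \emph{J. Algebra} 319 (2008), 549--557.
\bibitem[Vi]{Vi} M.-F.~Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.
\end{thebibliography}

\end{document}
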